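\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\cald}{\mathcal D}
\newcommand{\Mj}{M_{l_1,l_2,\bfw}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Constant Scalar Curvature on the Sasaki Join]{The Sasaki Join and
Constant Scalar Curvature: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and T{\o}nnesen-Friedman proved that the join of a regular Sasaki
manifold of constant scalar curvature (CSC) with a weighted 3-sphere has a
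CSC ray in its $\bfw$-Sasaki cone. We give a short, elementary proof. The
contact forms of the join are convex combinations of two 1-forms, and
reparametrizing the coefficient gives the Calabi ansatz for every Reeb
field, quasi-regular or not. Each of the two boundary slopes then prescribes
a value for the scalar curvature. These values blow up at opposite edges of
the cone, so they agree on some ray.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a direct proof of the existence theorem of
Boyer and T{\o}nnesen-Friedman \cite[Theorem 1.1]{BT16} for Sasaki metrics
of constant scalar curvature (CSC) on joins. The method is to deform the
contact form on the join itself by a function of one variable, and to choose
the Reeb field by the intermediate value theorem. The result is the
following.

\begin{theorem}\label{main}
Let $M$ be a regular Sasaki manifold, fibering in circles over a compact
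K\"ahler manifold $N$ of constant scalar curvature $s_N$. Let $w_1,w_2$ be
relatively prime positive integers, and let
$\Mj=M\star_{l_1,l_2}S^3_\bfw$ be any join of $M$ with the weighted sphere
$S^3_\bfw$. Then there are a Reeb field $\xi_\bfv$ in the $\bfw$-Sasaki cone
and a smooth torus invariant function $\varphi$ such that, for every $a>0$,
the pair $\bigl(a^{-1}\xi_\bfv,\,a(\eta_\bfv+d^c\varphi)\bigr)$ defines a
Sasakian structure of constant scalar curvature on $\Mj$.
\end{theorem}

There is no condition on the sign of $s_N$, and the assumption $w_1>w_2$ of
\cite{BT16} is not needed. The isotopy
$\eta_\bfv\mapsto\eta_\bfv+d^c\varphi$ is implicit in the original statement
(see \cite[Section 6.1]{BT16}); here it is written out.

The proof in \cite{BT16}, extended to quasi-regular $M$ in \cite{BT22},
identifies the quotient by each quasi-regular Reeb field as a ruled orbifold
and computes its branch divisor and K\"ahler class. It builds metrics on
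these orbifolds, lifts them, and reaches the irregular Reeb fields by a
limit. The CSC ray is then a root of a polynomial of degree
$2\dim_\bbc N+4$, detected by differentiating three times at a spurious
triple root.

Later work offers substitutes for parts of this argument. Apostolov and
Calderbank \cite[Section 4.5]{AC21} treat all Reeb fields at once, using the
transformation law of the Tanaka--Webster curvature and weighted extremal
metrics on the orbifold $N\times\bbc\bbp^1[\bfw]$. The Reeb field can be
selected with the Einstein--Hilbert functional, whose derivative is governed
by the Sasaki--Futaki invariant \cite{BHLT17} and which is proper
\cite{BHL18}. These ideas are combined in \cite[Theorem 3.1]{BHLT23} for
circle bundles over admissible manifolds whose base has nonnegative scalar
curvature. For more general joins a CSC ray need not exist \cite{BT26}.

The proof below uses no orbifolds, approximation of irregular Reeb fields,
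weighted or extremal metrics, or Futaki invariant. It quotes only three
textbook facts, stated in Section \ref{cone}, and rests on two observations.
First, every contact form of the $\bfw$-cone is a convex combination
$\tau_0\alpha_1+(1-\tau_0)\alpha_2$ of two explicit 1-forms, where $\tau_0$
is a diffeomorphism of $[0,1]$, and any other increasing diffeomorphism may
be put in its place. Second, in suitable coordinates the integrals in the
CSC condition stay finite at the edges of the cone, while the prescribed
boundary slopes do not. So no integral has to be evaluated.

The other ingredients are classical. The metrics are the admissible metrics
of \cite{ACGT08,BT16}, that is, Calabi's ansatz \cite{Cal82} in the momentum
form of Hwang and Singer \cite{HS02}; we derive the well known boundary
conditions and curvature formula in full. Ans\"atze of this kind were used
for irregular Reeb fields in the Einstein case in \cite{GMSW04,MN13}. The
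sign count in Section \ref{pos} is that of \cite[Section 5.1]{BT16}, and
goes back to Hwang \cite{Hwa94} and Guan \cite{Gua95}.

Section \ref{join} describes the join and its contact forms. Section
\ref{adm} constructs the deformations and computes their curvature. Theorem
\ref{main} is proved in Section \ref{rays}, which ends with remarks on other
results of \cite{BT16}.

\section{The $S^3_\bfw$-Join}\label{join}

Let $n=\dim_\bbc N\geq1$. Scale the contact form $\eta_M$ of $M$ so that its
Reeb field $\xi_M$ has period $2\pi$, and give $N$ the K\"ahler form
$\omega_N$ with $d\eta_M=\omega_N$. Its Ricci form is $\rho_N$ and its scalar
curvature is $s_N$. Pullbacks are suppressed. On the unit sphere
$S^3\subset\bbc^2$ put $\phi_j=\arg z_j$, let $H_j$ generate the rotation of
$z_j$, and let $\eta_0=|z_1|^2d\phi_1+|z_2|^2d\phi_2$.

We recall the join \cite{BGO07}, \cite[Section 7.6.2]{BG08}. Let $l_1,l_2$ be
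positive integers with $\gcd(l_2,l_1w_1w_2)=1$, and set
\[
a_j=l_1w_j/l_2>0 .
\]
The manifold $\Mj$ is the quotient of $M\times S^3$ by the free circle action
tangent to $L=\xi_M-a_1H_1-a_2H_2$, with contact form
\[
\eta=l_1\eta_M+\frac{l_2\,\eta_0}{w_1|z_1|^2+w_2|z_2|^2}.
\]
The quotient map identifies its CR structure $(\cald,J)$ with the direct sum
$\cald_M\oplus\cald_{S^3}$ of the CR structures of the two factors.

\subsection{The Sasaki Cone}\label{cone}

A Sasakian structure with Reeb field $\xi$, contact form $\eta$ and CR
structure $(\cald,J)$ makes each local leaf space of $\xi$ a K\"ahler
manifold. Its complex structure is induced by $J$, and we take $d\eta$ as its
K\"ahler form. Basic forms are regarded as forms on these leaf spaces, and
$d^c=i(\bar\partial-\partial)$. We use the following standard facts; see
\cite[Chapters 7 and 8]{BG08}.

\begin{enumerate}
\item[(S1)] A vector field $\xi'$ preserving $(\cald,J)$, with
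$\eta(\xi')>0$, is the Reeb field of a Sasakian structure with the same CR
structure and contact form $\eta/\eta(\xi')$.
\item[(S2)] If $\varphi$ is a smooth basic function and $d\eta+dd^c\varphi$
is positive on $(\cald,J)$, then $\eta+d^c\varphi$ is the contact form of a
Sasakian structure with the same Reeb field and transverse complex
structure.
\item[(S3)] A Sasaki metric is CSC if and only if its transverse scalar
curvature $s^T$ is constant. This property is preserved by the transverse
homotheties $(\xi,\eta)\mapsto(a^{-1}\xi,a\eta)$.
\end{enumerate}

The \emph{$\bfw$-Sasaki cone} consists of the fields
$\xi_\bfv=v_1H_1+v_2H_2$ with real $v_1,v_2>0$. By (S1), $\xi_\bfv$ is the
Reeb field of a Sasakian structure on $\Mj$ with contact form
\begin{equation}\label{etav}
\eta_\bfv=\frac{|z_1|^2(d\phi_1+a_1\eta_M)+|z_2|^2(d\phi_2+a_2\eta_M)}
{v_1|z_1|^2+v_2|z_2|^2}.
\end{equation}

\subsection{The Contact Form as a Convex Combination}

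Fix $\bfv$ and define
\begin{equation}\label{xp}
x_j=a_j/v_j,\qquad p(t)=x_1t+x_2(1-t).
\end{equation}
Then $p>0$ on $[0,1]$. On the dense open set
$M_0=\{z_1z_2\neq0\}\subset\Mj$ consider
\[
\alpha_j=\frac{d\phi_j+a_j\eta_M}{v_j},\qquad \theta=\alpha_1-\alpha_2 .
\]
These forms descend from $M\times S^3$ because they are $L$-invariant and
vanish on $L$. We have $\alpha_j(\xi_\bfv)=1$ and $d\alpha_j=x_j\omega_N$.
Hence $\theta$ is basic for $\xi_\bfv$, and $d\theta=p'\omega_N$, where
$p'=x_1-x_2$.

Let $u=|z_1|^2$, a smooth basic function from $\Mj$ to $[0,1]$. For a smooth
function $\tau=\tau(u)$ put $\eta_\tau=\tau\alpha_1+(1-\tau)\alpha_2$. Then
\begin{equation}\label{deta}
d\eta_\tau=p(\tau)\,\omega_N+d\tau\wedge\theta ,
\end{equation}
and \eqref{etav} says that
\[
\eta_\bfv=\eta_{\tau_0},\qquad \tau_0(u)=\frac{v_1u}{v_1u+v_2(1-u)}.
\]
Note that $\tau_0$ is an increasing diffeomorphism of $[0,1]$.

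To describe the transverse complex structure on $M_0$, put
\[
\sigma(u)=\frac{\log u}{2v_1}-\frac{\log(1-u)}{2v_2},\qquad
\gamma=d\sigma+i\theta
=\frac{dz_1}{v_1z_1}-\frac{dz_2}{v_2z_2}+ip'\eta_M .
\]
The $z_j$ are CR functions on $S^3$, and $\eta_M$ vanishes on
$\cald_M\oplus\cald_{S^3}$. So the basic form $\gamma$ has type $(1,0)$.
Equivalently,
\begin{equation}\label{dc}
d^c\sigma=\theta .
\end{equation}

\section{Admissible Sasakian Structures}\label{adm}

Keep $\bfv$ fixed, and let $F$ be a smooth function on $[0,1]$ with
\begin{gather}
F(0)=F(1)=0,\qquad F'(0)=2v_1p(0)^n,\qquad F'(1)=-2v_2p(1)^n,\label{bc}\\
F>0\quad\text{on }(0,1).\label{positive}
\end{gather}
Put $\Theta=F/p^n$. We use $F$ to produce a replacement for $\tau_0$.

\begin{lemma}\label{tau}
There is an increasing diffeomorphism $\tau$ of $[0,1]$ such that
$d\tau=\Theta(\tau)\,d\sigma$ on $(0,1)$.
\end{lemma}

\begin{proof}
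By \eqref{bc}, $\Theta$ has simple zeros at $0$ and $1$ with slopes $2v_1$
and $-2v_2$, so $1/\Theta-\sigma'$ extends smoothly to $[0,1]$. A primitive
$R$ of $1/\Theta$ therefore differs from $\sigma$ by a smooth function on
$[0,1]$. Thus $R$ and $\sigma$ are both increasing diffeomorphisms
$(0,1)\to\bbr$, and $\tau=R^{-1}\circ\sigma$ solves the equation.

Near $0$, each of $e^{2v_1R(t)}$ and $e^{2v_1\sigma(t)}$ is $t$ times a smooth
positive function, hence a local coordinate. The identity
$e^{2v_1R}\circ\tau=e^{2v_1\sigma}$ shows that $\tau$ extends to a local
diffeomorphism at $0$. At $1$ the same argument applies to $e^{-2v_2R}$ and
$e^{-2v_2\sigma}$.
\end{proof}

\begin{proposition}\label{ansatz}
For this $\tau$ we have $\eta_\tau=\eta_\bfv+d^c\varphi$, where
$\varphi=\varphi(u)$ is smooth on $\Mj$. This form defines a Sasakian
structure on $\Mj$ with Reeb field $\xi_\bfv$ and transverse scalar curvature
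\begin{equation}\label{scal}
s^T=\frac{s_N}{p(\tau)}-\frac{F''(\tau)}{p(\tau)^n}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\tau-\tau_0$ vanishes at $0$ and $1$, the function
$(\tau-\tau_0)\sigma'$ is smooth on $[0,1]$. Let $\varphi$ be a primitive of
it. By \eqref{dc}, $d^c\varphi=(\tau-\tau_0)\theta=\eta_\tau-\eta_\bfv$ on
$M_0$. In particular $\eta_\tau$ extends smoothly to $\Mj$.

In \eqref{deta} the first term involves only $\cald_M$ and the second only
$\cald_{S^3}$. So on $\cald$ the form $\omega^T=d\eta_\tau$ is obtained from
the positive form $d\eta_\bfv$ by multiplying its two blocks by
$p(\tau)/p(\tau_0)$ and $\tau'/\tau_0'$. These factors are smooth and positive
on all of $\Mj$, and by continuity the description holds off $M_0$ as well.
Hence $\omega^T$ is positive, and (S2) gives the Sasakian structure.

By continuity it suffices to prove \eqref{scal} on $M_0$. Let $\Omega_N$ be a
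local holomorphic volume form on $N$. The basic $(n+1,0)$-form
$\Omega_N\wedge\gamma$ is closed, because $d\gamma=ip'\omega_N$ and
$\Omega_N\wedge\omega_N=0$. It is therefore a transverse holomorphic volume
form. By \eqref{deta} and Lemma \ref{tau},
\[
(\omega^T)^{n+1}=(n+1)\,F(\tau)\;\omega_N^n\wedge
\tfrac i2\,\gamma\wedge\bar\gamma .
\]
The Ricci form of a K\"ahler metric is $-\frac12dd^c\log$ of its volume
density with respect to a holomorphic volume form. As
$d^c\tau=\Theta(\tau)\theta$, we obtain
\begin{equation}\label{ric}
\rho^T=\rho_N-\tfrac12dd^c\log F(\tau)
=\rho_N-\tfrac12\,d\Bigl(\frac{F'}{p^n}(\tau)\,\theta\Bigr).
\end{equation}
By \eqref{deta}, the $\omega^T$-traces of $d\tau\wedge\theta$, $\omega_N$ and
$\rho_N$ are $1$, $n/p$ and $s_N/(2p)$. So for any function $h$,
\begin{equation}\label{trace}
\tr d\bigl(h(\tau)\theta\bigr)=h'+\frac{np'h}{p}=\frac{(p^nh)'}{p^n},
\end{equation}
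where all functions are evaluated at $\tau$. Now $s^T=2\tr\rho^T$ gives
\eqref{scal}.
\end{proof}

\section{CSC Rays}\label{rays}

We now prove Theorem \ref{main}. By Proposition \ref{ansatz} and (S3), it is
enough to find $\bfv$, a constant $k$, and a solution of
\begin{equation}\label{ode}
F''=s_Np^{n-1}-kp^n
\end{equation}
that satisfies \eqref{bc} and \eqref{positive}.

\subsection{The CSC Condition}

For any $\bfv$ and $k$, let $F$ be the polynomial solving \eqref{ode} with
$F(0)=F(1)=0$. Integration by parts gives
\begin{equation}\label{slopes}
F'(0)=-\int_0^1(1-t)F''\,dt,\qquad F'(1)=\int_0^1tF''\,dt .
\end{equation}
Recall that $v_j=a_j/x_j$, $p(0)=x_2$ and $p(1)=x_1$. The two slope
conditions in \eqref{bc} therefore read $k=k_1$ and $k=k_2$, where
\begin{equation}\label{k12}
k_1=\frac{2a_1\dfrac{x_2^n}{x_1}+s_N\displaystyle\int_0^1(1-t)p^{n-1}dt}
{\displaystyle\int_0^1(1-t)p^n\,dt},\qquad
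k_2=\frac{2a_2\dfrac{x_1^n}{x_2}+s_N\displaystyle\int_0^1tp^{n-1}dt}
{\displaystyle\int_0^1tp^n\,dt}.
\end{equation}

The rays of the $\bfw$-cone are parametrized by the segment $x_1+x_2=1$,
$0<x_1<1$. The four integrals in \eqref{k12} are continuous on the
\emph{closed} segment, and the two denominators are positive there. So as
$x_1\to0$ we have $k_1\to+\infty$ while $k_2$ stays bounded, and as $x_2\to0$
we have $k_2\to+\infty$ while $k_1$ stays bounded. By the intermediate value
theorem, $k_1=k_2$ at an interior point $(x_1,x_2)$. Take
$\bfv=(a_1/x_1,a_2/x_2)$ and let $k$ be the common value. Then \eqref{bc}
holds.

\subsection{Positivity}\label{pos}

By \eqref{bc}, $F$ is positive just inside both endpoints. Suppose that
$F(t_0)\leq0$ for some $t_0\in(0,1)$. The mean value theorem gives
$0<t_1<t_0<t_2<1$ with $F'(t_1)<0<F'(t_2)$. So $F'$ has signs $+,-,+,-$ at
$0,t_1,t_2,1$, and $F''$ takes the signs $-,+,-$ in this order. This is
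impossible, since $F''/p^{n-1}=s_N-kp$ is affine. Hence \eqref{positive}
holds, and Theorem \ref{main} is proved. \hfill$\Box$

\subsection{An Example and Further Remarks}

Nothing below is needed for Theorem \ref{main}. We compare \eqref{k12} with
\cite{BT16}, and recover some other results of that paper.

\begin{example}
Let $M=S^5$ and $N=\bbc\bbp^2$, so that $s_N=12$, and take $l_1=1$ and
$\bfw=(1,1)$. With $b=x_1/x_2=v_2/v_1$, the equation $k_1=k_2$ becomes
\[
(b-1)\bigl(b^4+(3-l_2)b^3+(6-4l_2)b^2+(3-l_2)b+1\bigr)=0 .
\]
The root $b=1$ is the product ray, and the quartic is the one found for the
Wang--Ziller manifolds in \cite[Section 6.3]{BT16}.
\end{example}

\begin{remark}[Position of the ray]
At $x_1=x_2=\frac12$ we have $k_1-k_2=8(a_1-a_2)$. If $w_1>w_2$ there is thus
a CSC ray with $x_1>x_2$, that is, with $v_2/v_1>w_2/w_1$, as in
\cite[Section 6.2]{BT16}.
\end{remark}

\begin{remark}[Extremal rays]
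Replace $k$ in \eqref{ode} by an affine function $\ell(t)$. By
\eqref{slopes}, the slope conditions prescribe the inner products of $\ell$
with $t$ and $1-t$ in $L^2(p^ndt)$, so they have a unique solution $\ell$ for
every $\bfv$. If $s_N\geq0$, then $F''/p^n=s_N/p-\ell$ is convex and cannot
take the signs $-,+,-$, so \eqref{positive} holds. The curvature
$s^T=\ell(\tau)$ is affine in the Killing potential $\tau=v_1\eta_\tau(H_1)$.
Hence every ray of the $\bfw$-cone is extremal up to isotopy; compare
\cite[Theorem 1.2]{BT16}.
\end{remark}

\begin{remark}[Multiple CSC rays]
The coefficient of $s_N$ in $k_1-k_2$, multiplied by the two denominators,
equals
\[
\frac{x_1-x_2}{2}\int_0^1\!\!\int_0^1(t-r)^2p(t)^{n-1}p(r)^{n-1}\,dt\,dr .
\]
For fixed $l_1,\bfw,x_1,x_2$, the remaining terms tend to $0$ as
$l_2\to\infty$. So if $s_N>0$ and $l_2$ is large, $k_1-k_2$ is negative at
$x_1=\frac13$ and positive at $x_1=\frac23$. It tends to $+\infty$ at $x_1=0$
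and to $-\infty$ at $x_1=1$, so there are at least three CSC rays. This is
\cite[Theorem 1.3]{BT16}.
\end{remark}

\begin{remark}[Einstein rays]
Suppose that $\rho_N=(a_1+a_2)\omega_N$, which is the situation of
\cite[Theorem 1.4]{BT16}. Then $\rho_N=d(v_1\alpha_1+v_2\alpha_2)$, and
\eqref{ric} gives
\[
\rho^T-(v_1+v_2)\omega^T=d\bigl(h(\tau)\theta\bigr),\qquad
h=v_1(1-t)-v_2t-\frac{F'}{2p^n}.
\]
By \eqref{bc}, $h(0)=h(1)=0$. For the CSC structure constructed above,
\eqref{trace} shows that $(p^nh)'$ is a constant multiple of $p^n$, which
forces $h=0$. The transverse metric is thus K\"ahler--Einstein with positive
constant, and the ray contains a Sasaki--Einstein metric.
\end{remark}

\end{document}
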